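\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ub}{\bar u}

\title{Disconnected self-contact for rods on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A thin elastic rod wound on a cylinder leads to an obstacle problem with a
non-local constraint. Van der Heijden, Peletier, and Planqu\'e stated that the
contact set of every global minimizer of this problem is an interval. We show
that this fails, even for analytic coefficients, and we replace the statement by
a complete list. If the ends of the rod are not in contact, then the contact set
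is either connected, or consists of intervals of integer length separated by gaps
of lengths $1+\delta_i$, where $\delta_i>0$ and $\sum\delta_i<1$. Every such
pattern occurs for suitable coefficients.

We also give a condition for connectedness that does not involve the length of
the rod. For constant stiffness and increasing potential it covers all stationary
points, and its constant $8\pi^2$ is optimal.

\medskip\noindent
\textbf{Keywords:} elastic rods, self-contact, non-local obstacle problem,
contact set, Tait--Kneser theorem.

\noindent
\textbf{Mathematics Subject Classification:} 34C25, 49J40, 74G65, 74K10, 74M15.
\end{abstract}

\section{Introduction}

The variational theory of elastic rods that touch themselves now has firm
foundations. Global curvature provides an impenetrability constraint under which
minimizers exist~\cite{GMSM}, and the corresponding Euler-Lagrange equations are
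known~\cite{SM}. Much less is known about where the contact takes place.
Computations for plies~\cite{CS} and asymptotics for loose knots~\cite{CAN}
produce contact sets with several components. Rigorous structural results, such
as those of~\cite{DMN,RM}, remain scarce.

Van der Heijden, Peletier, and Planqu\'e~\cite{HPP} introduced a setting in which
one can hope for a full answer. A rod of zero thickness lies on a cylinder, the
variable $x$ counts turns around the axis, and $u(x)$ is the slope of the
centerline. One minimizes
\[
F(u)=\int_0^T\bigl[\,a(u){u'}^2+b(u)\,\bigr],\qquad u(0)=u(T)=1,
\]
under the condition that each turn stays above the previous one:
\begin{equation}\label{constraint}
d_u(x):=\int_x^{x+1}u\ \ge\ 0\qquad\text{for }0\le x\le T-1 .
\end{equation}
The contact set is $\omega_c=\{x\in[0,T-1]:d_u(x)=0\}$. The theory in~\cite{HPP}
is developed for general $a$ and $b$. The coefficients derived there from the rod
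model are
\begin{equation}\label{rod}
a(u)=\frac{1}{4\pi^2(1+u^2)^{5/2}},\qquad
b(u)=\frac{\rho}{(1+u^2)^{3/2}}+\frac{\mu u}{\sqrt{1+u^2}}-\mu ,
\end{equation}
with $\rho=1/r^2$ and $\mu=2M/(Br)$ in terms of the cylinder radius $r$, the end
moment $M$, and the bending stiffness $B$.

The central statement of~\cite[Section~7]{HPP} is that $\omega_c$ is connected
for every global minimizer, whenever $a$ and $b$ are of class $C^1$ and $a>0$.
The same conclusion is stated for stationary points if the Euler-Lagrange
operator obeys a comparison principle. (We refer to the arXiv version
throughout, and we know of no later correction or extension.) It turns out that
the proof for minimizers excludes only gaps of length at most one, and that
longer gaps do occur. This leads to the following questions.
\begin{enumerate}
\item Which contact sets can a global minimizer have, and which forces do they
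carry?
\item For which $a$ and $b$ is the contact set an interval?
\item What can be said about local minimizers and stationary points without a
comparison principle?
\item What happens for the coefficients~\eqref{rod}?
\end{enumerate}

\section{Results}

Our main result answers the first question for rods whose ends are not in
contact (Theorems~\ref{th:structure}, \ref{th:window}, and~\ref{th:converse}).
\begin{quote}\itshape
Let $u$ be a global minimizer with $\omega_c\subset(0,T-1)$. Then either
$\omega_c$ is connected, or it consists of $n\ge2$ intervals with lengths in
$\{0,1,2,\dots\}$, separated by gaps of lengths $1+\delta_1,\dots,1+\delta_{n-1}$,
where
\[
\delta_i>0\qquad\text{and}\qquad\delta_1+\dots+\delta_{n-1}<1 .
\]
Conversely, every set of the second kind is, up to translation, the contact set
of such a minimizer for $a\equiv1$ and some $b$ and $T$.
\end{quote}
In the second case the rod is a single free arc into which stacks of closed
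rings have been inserted. All rings have the same energy, and at least one of
them is not planar. The contact force acts at one point of each turn and has the
same magnitude throughout a stack. It therefore does not show the linear
variation found in~\cite{HPP} for contact intervals of non-integer length.

If an end of the rod does touch the adjacent turn, it may do so at a non-zero
angle, and the corresponding point $0$ or $T-1$ has to be set aside (Example~1).
We write $\omega$ for the remaining contact set. If $\omega$ is disconnected,
then it still has components of integer length and gaps longer than one
(Theorem~\ref{th:structure}).

\medskip

It follows that $\omega$ is connected for every minimizer whenever the equation
has no non-planar rings. In Section~\ref{sec:interval} we give a convexity
condition, independent of $T$, that excludes such rings and has further
consequences (Theorem~\ref{th:interval}). Under this condition
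\begin{itemize}
\item $\omega$ is connected for every global minimizer;
\item $\omega$ has at most two components for every local minimizer;
\item $\omega$ is connected for every stationary point if $b$ is non-decreasing.
\end{itemize}
For constant $a$ and smooth $b$ the condition holds if $\inf b''>-8\pi^2a$. This
constant cannot be improved, even for global minimizers and increasing $b$
(Theorem~\ref{th:two}). For instance,
\[
a(u)=1,\qquad b(u)=\cos^2(7u)+107u
\]
admits global minimizers with two regions of contact for an unbounded open set
of lengths $T$.

\medskip

For the coefficients~\eqref{rod} our answer is partial (Theorem~\ref{th:rod}).
The three conclusions above hold if $\rho+2|\mu|\le1/100$. For $\mu=5/2$ and
$\rho$ slightly larger than $2/3$ there are local minimizers whose contact set
consists of two points. We do not decide whether \emph{global} minimizers
for~\eqref{rod} have connected contact at all parameter values.

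\medskip

Several tools come from~\cite{HPP}: the Euler-Lagrange equation, the exchange of
adjacent strands in Lemma~\ref{lem:exchange}, the argument against short gaps in
Lemma~\ref{lem:gap}, and the insertion of constant pieces at critical points. The
nesting argument in Section~\ref{sec:converse} adapts the proof of the
Tait--Kneser theorem for Chebyshev systems by Tabachnikov and Timorin~\cite{TT}.

\section{Problem setting and the Euler-Lagrange equation}

Throughout, $a$ and $b$ have locally Lipschitz derivatives, $a>0$, and $T>1$. We
write $F(u;I)$ for the energy of $u$ on an interval $I$. A function
$u\in H^1(0,L)$ is \emph{admissible} if $d_u\ge0$ on $[0,L-1]$; for $L<1$ this is
no condition. A \emph{minimizer} minimizes $F$ among the admissible functions on
$[0,T]$ with end values~$1$. For a \emph{local minimizer} $u$ we allow only
competitors $v$ for which $v-u$ is small in $W^{1,\infty}$. The problem is
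invariant under the reflection $u\mapsto u(T-\cdot)$.

We abbreviate $d=d_u$. Since $d'(x)=u(x+1)-u(x)$, the closed set
\[
\omega:=\{x\in\omega_c:\ u(x)=u(x+1)\}
\]
differs from $\omega_c$ at most by the points $0$ and $T-1$. A \emph{gap} is a
bounded component of $\R\setminus\omega$; note that $d>0$ on every gap. We call
an interval $[x,x+1]\subset[0,T]$ a \emph{window}, and a \emph{loop} if
$x\in\omega$.

\begin{lemma}\label{lem:EL}
Let $u$ be a local minimizer. Then $u\in W^{2,\infty}(0,T)$, and there is a
finite measure $f\ge0$, supported in $\omega_c$, such that almost everywhere
\begin{equation}\label{EL}
Nu:=-2a(u)u''-a'(u){u'}^2+b'(u)=g,\qquad g(x):=f([x-1,x]).
\end{equation}
\end{lemma}

For global minimizers this is in~\cite[Section~5]{HPP}. An admissible function
with end values $1$ that has these properties is called a \emph{stationary
point}.

\begin{proof}
Fix $\phi\in W_0^{1,\infty}(0,T)$ that is positive in $(0,T)$. If
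$v\in W_0^{1,\infty}$ has $d_v\ge0$ on $\omega_c$, and $\ep>0$, then
$u+t(v+\ep\phi)$ is admissible for small $t>0$. Hence $F'(u)v\ge0$. Thus
$d_v|_{\omega_c}\mapsto F'(u)v$ is a well-defined positive functional on a
subspace of $C(\omega_c)$ that contains a strictly positive function. By
M.~Riesz's extension theorem it is given by a measure $f\ge0$, so that
$F'(u)v=\int d_v\,df=\int gv$. This gives $(a(u)u')'\in L^1$, hence
$u'\in L^\infty$, and then $u''\in L^\infty$.
\end{proof}

We will use two groups of elementary facts. First,
\[
g'=f-f(\cdot-1)\qquad\text{and}\qquad
f([0,x])=\sum_{j\ge0}g(x-j)\quad\text{for a.e. }x .
\]
In particular, two stationary points that agree on $[0,y]$ have the same measure
on $[0,y)$.

Second, with $\Phi(u)=\int_0^u\sqrt a$, equation~\eqref{EL} reads
\begin{equation}\label{w}
\Phi(u)''=\frac{b'(u)-g}{2\sqrt{a(u)}} .
\end{equation}
If $g$ equals a constant $G$, then the initial-value problem has a unique
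solution, and
\begin{equation}\label{H}
a(u){u'}^2=b(u)-Gu-H
\end{equation}
for some constant $H$. Such a solution is even about each of its critical points.
If it is not constant, then its critical points are non-degenerate and each local
maximum is a global one.

\begin{definition}
A \emph{ring} is a $1$-periodic function $q$ with $\int_0^1q=0$ that solves
$Nq=G$ for some constant $G$. Its energy is $F(q;[0,1])$. It is \emph{flat} if
$q\equiv0$ and \emph{wavy} otherwise.
\end{definition}

By~\eqref{w}, the constant $G$ is a weighted mean of $b'(q)$. The next lemma
collects the cut-and-paste operations that we need.

\begin{lemma}\label{lem:cut}
Let $u$ be admissible on $[0,T]$. Each of the following operations produces an
admissible function, on an interval of correspondingly changed length:
\begin{enumerate}
\item repeating a window $[x,x+1]$ with $u(x)=u(x+1)$;
\item deleting such a window, if $x$ minimizes $d$;
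\item inserting a constant piece at a point where $u$ attains its maximum;
\item if $u$ is stationary and $\ep$ is small: deleting $(\xi-\ep/2,\xi+\ep/2)$,
or inserting a constant piece of length $\ep$ at $\xi$, at one or two critical
points $\xi\in(0,T)\setminus(\omega_c+[0,1])$.
\end{enumerate}
In the last case a deleted piece has energy larger than $\ep\,b(u(\xi))$, unless
$u$ is constant near $\xi$.
\end{lemma}

\begin{proof}
In the first case every new window has integral $d(x)$. In the second, the new
windows start at $y\in[x-1,x]$ and have integral
\begin{equation}\label{delete}
d(y)+d(y+1)-d(x)\ge0 .
\end{equation}
In the third, a new window arises from an old one by replacing some of the values
by $\max u$. In the fourth, $Nu=0$ near $\xi$, so that $u$ is even about $\xi$
and the new function is continuous. The windows that come close to $\xi$ have
integrals bounded away from zero, and these change by $O(\ep)$. Finally,
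by~\eqref{H} the energy density near $\xi$ is $2a(u){u'}^2+b(u(\xi))$.
\end{proof}

\medskip\noindent
\textbf{Example 1: contact at the ends.}
The distinction between $\omega$ and $\omega_c$ is needed even if $F$ is convex.
Take $a=1$, $b(u)=750u$, and $T=5/3$. Let $u$ be symmetric on $[0,T]$, with
\[
u=1-29x+\tfrac{183}4x^2\ \text{ on }[0,\tfrac23],\qquad
u=2+96(x-\tfrac23)(1-x)\ \text{ on }[\tfrac23,1].
\]
Then $d(x)=x-\frac32x^2$, and~\eqref{EL} holds with atoms of mass $567$ at $0$
and $2/3$. By convexity $u$ is the minimizer. Here $\omega_c=\{0,T-1\}$, while
$\omega$ is empty.

\section{Characterization of minimizers}

In the next two lemmas $u$ is a minimizer and $(x_1,x_2)$ is a gap. Let $D$ equal
$d$ on $[x_1,x_2]$ and zero elsewhere, and set
\[
v=u+D',\qquad \tilde v=u-D'(\cdot-1).
\]
Thus $v=u(\cdot+1)$ on $[x_1,x_2]$, $\tilde v=u(\cdot-1)$ on $[x_1+1,x_2+1]$, and
both functions equal $u$ elsewhere.

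\begin{lemma}\label{lem:exchange}
The functions $v$ and $\tilde v$ are minimizers, the loops at $x_1$ and $x_2$
have the same energy, and $u'(x_i)=u'(x_i+1)$ for $i=1,2$.
\end{lemma}

\begin{proof}
Since $d'(x_1)=d'(x_2)=0$, both functions belong to $H^1$ and have end values
$1$. They are admissible because
\begin{equation}\label{dv}
d_v=d-D+D(\cdot+1),\qquad d_{\tilde v}=d-D+D(\cdot-1).
\end{equation}
Moreover
\[
F(v)-F(u)=F(u;[x_2,x_2+1])-F(u;[x_1,x_1+1])=F(u)-F(\tilde v),
\]
so all three differences vanish. By Lemma~\ref{lem:EL}, $v$ is differentiable at
$x_2$ and $\tilde v$ is differentiable at $x_1+1$. This is the last assertion.
\end{proof}

\begin{lemma}\label{lem:gap}
We have $x_2-x_1>1$, and $f$ vanishes on $(x_1-1,x_1)$ and on $(x_2,x_2+1)$.
\end{lemma}

\begin{proof}
By~\eqref{dv}, the measure of $v$ vanishes on $(x_1-1,x_2-1)$. It agrees with $f$
to the left of $x_1$. Arguing in the same way with $\tilde v$, we find that
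\begin{equation}\label{fzero}
f=0\quad\text{on}\quad
\bigl(x_1-1,\min\{x_1,x_2-1\}\bigr)\ \cup\ \bigl(\max\{x_2,x_1+1\},x_2+1\bigr).
\end{equation}
Suppose that $x_2-x_1\le1$. Then $f$ vanishes on the gap and on its translates by
$\pm1$. Hence $g$ equals a constant $G$ on $(x_1,x_2)$ and a constant $G'$ on
$(x_1+1,x_2+1)$. At both ends of the gap, Lemma~\ref{lem:exchange} and~\eqref{EL}
give
\[
d=d'=d''=0,\qquad d'''=\frac{G-G'}{2a(u)} ,
\]
where derivatives are taken from inside. Positivity of $d$ requires $G\ge G'$ at
$x_1$ and $G\le G'$ at $x_2$. So $G=G'$, and by uniqueness $u=u(\cdot+1)$ on the
gap. This contradicts $d>0$. Hence $x_2-x_1>1$, and~\eqref{fzero} gives the rest.
\end{proof}

\begin{remark}
In~\cite{HPP} it is inferred at this point that $f$ vanishes on all of
$(x_1-1,x_2-1)$. If $x_2-x_1>1$, this interval contains $x_1$, and the equality
$u=v$ on $[0,x_1]$ gives no information about $f(\{x_1\})$. The next proof shows
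that this atom is always present.
\end{remark}

\begin{theorem}\label{th:structure}
Let $u$ be a minimizer for which $\omega$ is disconnected. Then
\begin{equation}\label{omega}
\omega=\bigcup_{i=1}^n\,[y_i,\ y_i+k_i-1]
\end{equation}
with integers $n\ge2$ and $k_i\ge1$, and with $\delta_i:=y_{i+1}-y_i-k_i>0$.
Moreover,
\begin{enumerate}
\item on $[y_i,y_i+k_i]$ the function $u$ equals a ring $q_i$ with constant
$G_i>0$, and $Nu=0$ between these intervals;
\item on the $i$th component $f$ consists of atoms of mass $G_i$ at
$y_i,y_i+1,\dots,y_i+k_i-1$;
\item the rings $q_i$ have the same energy, and at least one of them is wavy.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gap} there are finitely many components. Let $[y,x_1]$ be one
that is followed by a gap $(x_1,x_2)$; the last component is handled by
reflection. Put $G=f(\{x_1\})$. By Lemma~\ref{lem:gap}, $g=G$ on $(x_1,x_1+1)$
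and $g=0$ on $(x_1+1,x_2)$. By Lemma~\ref{lem:exchange} the loop at $x_1$ extends
to a ring $q$. If $G$ were zero, uniqueness would give $u=q$ on $[x_1,x_2]$, and
$d$ would vanish on $[x_1,x_2-1]$. Hence $G>0$.

Since $d'=0$ on $[y,x_1]$, we have $u=q$ and $g=G$ on $(y,x_1+1)$. From
$g'=f-f(\cdot-1)$ it follows that, on $(y-1,x_1+1)$, the measure $f$ consists of
atoms of mass $G$ at the points of $x_1+\Z$. One of these points, $y'$, lies in
$(y-1,y]$, and it belongs to $\omega_c$. Suppose that $y'<y$. Gaps are longer
than one, so $y'\notin\omega$, and therefore $y'=0$. Then $g=G$ on $(0,x_1+1)$,
and by uniqueness $u=q$ there. This gives $0\in\omega$, a contradiction. Thus
$x_1-y$ is an integer, and~\eqref{omega} and parts 1 and 2 follow.

The rings have equal energy by Lemma~\ref{lem:exchange}. Suppose that the rings
on both sides of a gap $(x_1,x_2)$ are flat. By~\eqref{H} the energy density on
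$(x_1+1,x_2)$ is $2a(u){u'}^2+b(0)$, so replacing $u$ by zero there lowers the
energy. Every affected window lies in $[x_1,x_2+1]$ and has integral zero
afterwards. This contradicts minimality.
\end{proof}

We now bound the gaps from above. Assume that $\omega_c\subset(0,T-1)$, so that
$\omega=\omega_c$, and put
\begin{equation}\label{si}
k=k_1+\dots+k_n,\qquad \ell=T-k,\qquad s_i=y_i-(k_1+\dots+k_{i-1}).
\end{equation}
Deleting all the intervals $[y_i,y_i+k_i]$ leaves a solution $\ub$ of $N\ub=0$ on
$[0,\ell]$ with end values $1$. We call it the \emph{skeleton}. The function $u$
is recovered by inserting $k_i$ periods of $q_i$ at $s_i\in(0,\ell)$.

\begin{theorem}\label{th:window}
Let $u$ be a minimizer for which $\omega_c$ is disconnected and contained in
$(0,T-1)$. Then the skeleton is symmetric, its only critical point in $(0,\ell)$
is a minimum at $\ell/2$, and $|s_i-\ell/2|<1/2$ for all $i$. In particular
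\[
\delta_1+\dots+\delta_{n-1}=s_n-s_1<1 .
\]
Up to translation, no ring occurs more than twice among $q_1,\dots,q_n$.
\end{theorem}

\begin{proof}
Let $R$ be the common energy of the rings. Let $u_i$ be the skeleton with $k$
periods of $q_i$ inserted at $s_i$. It arises from $u$ by deleting and repeating
loops, so it is a minimizer. By~\eqref{delete} its contact set is
$[s_i,s_i+k-1]$. Since $u$ is of class $C^1$, \eqref{H} gives a constant $H_0$
such that
\begin{equation}\label{speeds}
a(\ub)\ub'^2=b(\ub)-H_0,\qquad
a(q_i){q_i'}^2=b(q_i)-H_0-G_i\bigl(q_i-\ub(s_i)\bigr).
\end{equation}

\emph{Step 1: $\ub$ is not constant.} Otherwise $\ub\equiv1$ and $b'(1)=0$. We
may assume that $b(1)=0$, so that $F(u)=kR$. A translate $q$ of $q_1$ has
$q(0)=1$, $q'(0)=0$, and $q''(0)<0$, so $\max q=1$. For small $t>0$ put
$A=1/q(t)=1+O(t^2)$. Let $v=Aq(\cdot+t)$ on $[0,k-t]$, let $v=A$ on the next
interval of length $\ell/2$, and let $v$ decrease linearly to $1$ on the rest of
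$[0,T]$.

A window that ends at $k-t+\tau$, with $0<\tau<1$, has integral
\[
\int_0^\tau\bigl[\,v(k-t+x)-Aq(x)\,\bigr]\,dx .
\]
This is non-negative if $\tau\le\ell/2$. Otherwise it is at least
$A\int_0^{\ell/2}(1-q)-(A-1)$, which is positive for small $t$. So $v$ is
admissible. The derivative of $F(Aq;[0,1])$ at $A=1$ is $G_1\int_0^1q=0$, and
hence $F(Aq;[0,1])=R+O(t^4)$. Also $F(v;[k-t,T])=O(t^4)$, while the omitted piece
has energy $F(Aq;[0,t])\ge ct^3$ with $c>0$. Thus $F(v)<kR$, a contradiction.

\emph{Step 2: $\ub$ has no interior local maximum.} Suppose that it has one at
$\xi$, with value $U$. Then $U=\max\ub$, $b(U)=H_0$, and $b'(U)<0$. The last
expression in~\eqref{speeds} is negative at levels slightly above $U$, so
$q_i\le U$ for all $i$. By Lemma~\ref{lem:cut} we may therefore insert into any
$u_i$ a constant piece with value $U$, at cost $H_0$ per unit length.

If $\ub$ also has an interior local minimum, choose $i$ such that $s_i$ differs
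from it. Delete from $u_i$ a short piece around this minimum, and insert a
constant piece of the same length at the maximum. By Lemma~\ref{lem:cut} this
lowers the energy.

If $\ub$ has no interior local minimum, then $\ub>1$ on $(0,\ell)$. Since
$n\ge2$, we may assume after reflection that $s_1<\xi$. The function $u_1$
returns to the value $1$ for the first time at a point $z$ in its first loop. On
$[0,z]$ it takes values in $[1,U]$, where $b\ge H_0$, so that
$F(u_1;[0,z])>zH_0$. Inserting a constant piece of length $z$ at the maximum and
discarding $[0,z]$ again lowers the energy.

It follows that $\ub$ has exactly one interior critical point. It is a minimum,
and by evenness it lies at $\ell/2$.

\emph{Step 3: the position of the rings.} By reflection it suffices to exclude
$s_1\le x:=(\ell-1)/2$. In that case $u_1$ has equal values at the ends of the
window $J=[x+k,x+k+1]$, which is a copy of $\ub|_{[x,x+1]}$. Let $P$ be its
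energy. Repeating $J$ and deleting one loop gives a competitor with energy
$F(u)+P-R$. Deleting $J$ also preserves admissibility, because
$\ub(y+1)\ge\ub(y)$ for $y\ge x$, so that the result is at least $u_1$ on
$[0,T-1]$. If we then repeat one loop, we obtain a competitor with energy
$F(u)-P+R$. Both competitors are therefore minimizers. But the first has a
corner, since $\ub'(x)<0<\ub'(x+1)$. This contradicts Lemma~\ref{lem:EL}.

Finally, by~\eqref{speeds} the ring $q_i$ determines the value $\ub(s_i)$, and
$\ub$ takes no value more than twice.
\end{proof}

\section{When the contact set is an interval}\label{sec:interval}

\begin{definition}
Let $\Omega\subset\R^2$ be convex and invariant under $(u,p)\mapsto(u,-p)$. The
coefficients are \emph{subcritical on} $\Omega$ if there are $\nu>0$ and
$0<\lambda<2\pi$ such that
\[
(u,p)\longmapsto a(u)p^2+b(u)-\nu\,(p^2-\lambda^2u^2)
\]
is convex on $\Omega$.
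\end{definition}

If $a$ is constant, $b\in C^2$, and $\inf b''>-8\pi^2a$, then this holds on
$\R^2$ with $\nu=a$.

\begin{lemma}\label{lem:mono}
Let the coefficients be subcritical on $\Omega$. Let $u_1,u_2\in W^{2,\infty}(I)$
satisfy $(u_i,u_i')\in\Omega$, and let $z=u_1-u_2\not\equiv0$ vanish at both ends
of the interval $I$. If $|I|\le1/2$, or if $|I|\le1$ and $\int_Iz=0$, then
\[
\int_I(Nu_1-Nu_2)\,z>0 .
\]
Every ring $q$ with $(q,q')\in\Omega$ is flat.
\end{lemma}

\begin{proof}
Integration by parts and the monotonicity of the gradient of a convex function
give
\begin{equation}\label{mono}
\int_I(Nu_1-Nu_2)\,z\ \ge\ 2\nu\int_I\bigl({z'}^2-\lambda^2z^2\bigr).
\end{equation}
In both cases $\int{z'}^2\ge4\pi^2\int z^2$, by the inequalities of Poincar\'e
and Wirtinger. For the last assertion, take a ring and any of its translates, on
a period that starts at a zero of their difference. The left-hand side
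of~\eqref{mono} vanishes, so the two coincide.
\end{proof}

\begin{theorem}\label{th:interval}
Let the coefficients be subcritical on $\Omega$, and let $u$ be a stationary
point such that $(u,u')\in\Omega$ on every loop. Then each gap $(x_1,x_2)$ is
longer than one, and $u$ has a local maximum $\xi\in(x_1+1,x_2)$ with
$b'(u(\xi))<0$. Furthermore,
\begin{enumerate}
\item if $b$ is non-decreasing, then $\omega$ is connected;
\item if $u$ is a local minimizer, then $\omega$ has at most two components;
\item if $u$ is a minimizer, then $\omega$ is connected.
\end{enumerate}
\end{theorem}

\begin{proof}
On the gap, the function $h=g(\cdot+1)-g$ has derivative
$f(\cdot+1)+f(\cdot-1)\ge0$. Since $d$ vanishes at both ends, integration by
parts gives
\begin{equation}\label{gapineq}
\int_{x_1}^{x_2}\bigl(Nu(\cdot+1)-Nu\bigr)\,d'=\int_{x_1}^{x_2}h\,d'\le0 .
\end{equation}
If $x_2-x_1\le1$, then the gap lies in the loop at $x_1$ and its translate lies
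in the loop at $x_2$. In that case~\eqref{gapineq} contradicts
Lemma~\ref{lem:mono} with $z=d'$. Hence $x_2-x_1>1$. It follows that $Nu=0$ on
$(x_1+1,x_2)$ and that $g$ is non-increasing on $(x_1,x_1+1)$.

We claim that $u'>0$ immediately to the right of $x_1+1$. Let
$\check u(x)=u(2x_1+1-x)$. On $I=[x_1,x_1+1/2]$ we have $Nu\ge N\check u$, and
$u=\check u$ at both ends. Lemma~\ref{lem:mono}, applied to a component of
$\{u<\check u\}$, shows that $u\ge\check u$ on $I$. Hence
$u'(x_1)\ge-u'(x_1+1)$. Together with $d''(x_1)\ge0$ this gives
\[
u'(x_1+1)\ge|u'(x_1)| .
\]
It remains to consider the case $u'(x_1+1)=0$. The function
$Z=\Phi(u)-\Phi(\check u)\ge0$ then has $Z(x_1)=Z'(x_1)=0$, and~\eqref{w} gives
$Z''\le CZ$ on $I$. By Gronwall's inequality $Z\equiv0$. So $g$ is both symmetric
and monotone on the loop, and therefore constant. The loop is thus a ring, which
is flat by Lemma~\ref{lem:mono}. Now
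$\int_{x_1+1}^{x_1+1+t}u=d(x_1+t)>0$ for small $t>0$, so the solution of $Nu=0$
starts at $x_1+1$ from a non-degenerate minimum. This proves the claim.

By reflection, $u'<0$ immediately to the left of $x_2$. So $u$ has a
non-degenerate local maximum $\xi\in(x_1+1,x_2)$, at which $b'(u)=2a(u)u''<0$.
Part~1 follows.

Two gaps would give two such maxima $\xi$ and $\xi'$, both outside
$\omega_c+[0,1]$. Label them so that $b(u(\xi))\le b(u(\xi'))$. Delete a piece of
length $\ep$ around $\xi'$ and insert a constant piece of length $\ep$ at $\xi$.
By Lemma~\ref{lem:cut} this lowers the energy. Since $u\in W^{2,\infty}$, it
changes $u$ by $O(\ep)$ in $W^{1,\infty}$. This proves part~2. Part~3 follows
from Theorem~\ref{th:structure} and Lemma~\ref{lem:mono}.
\end{proof}

\begin{remark}
Let $a$ be constant and $b''\ge-2a\lambda^2$, with any $\lambda>0$.
Then~\eqref{mono} and~\eqref{gapineq} show that every gap has length at least
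$2\pi/\lambda$. So $\omega$ is connected for every stationary point, without
monotonicity of $b$, if $\inf b''>-8\pi^2a/(T-1)^2$. The comparison principle
assumed in~\cite{HPP} already fails when $\inf b''<-2\pi^2a/T^2$.
\end{remark}

\section{Minimizers with two regions of contact}

To prove that a skeleton with inserted rings is a global minimizer we use the
following lower bound, which applies to every admissible function.

\begin{lemma}\label{lem:lower}
Suppose that $F(v;[0,1])\ge R$ whenever $\int_0^1v\ge0$ and either $v(0)=v(1)$ or
$v(0),v(1)\ge1$. Let $u$ be admissible on $[0,L]$, $L>1$, with end values at
least $1$, and let $x$ minimize $d_u$. Then deleting $[x,x+1]$ gives an
admissible function $\tilde u$ on $[0,L-1]$, with end values at least $1$, and
\[
F(u)\ge F(\tilde u)+R .
\]
\end{lemma}

\begin{proof}
If $d_u'(x)=0$, this follows from Lemma~\ref{lem:cut}. Otherwise either $x=0$ and
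$u(1)>u(0)\ge1$, or $x=L-1$ and $u(L-1)>u(L)\ge1$. Then $\tilde u$ is a
restriction of $u$, and both it and the deleted window have end values at least
$1$.
\end{proof}

Assume now that $b'>0$. For $m<1$ let $\ub_m$ be the symmetric solution of
$N\ub_m=0$ with minimum $m$ and end values $1$. By~\eqref{H} it is defined on an
interval $[0,\ell(m)]$ of length
\[
\ell(m)=2\int_m^1\Bigl(\frac{a(c)}{b(c)-b(m)}\Bigr)^{1/2}dc ,
\]
which depends continuously on $m$.

\begin{lemma}\label{lem:insert}
Let $b'>0$, and let $q$ be a wavy ring of minimal period $1$ with
$q^*:=\max q<1$. For all $m<q^*$ sufficiently close to $q^*$ there are points
$0<s_1<s_2<\ell(m)$ with the following property. For any $k_1,k_2\ge1$, inserting
$k_i$ periods of a suitable translate of $q$ into $\ub_m$ at $s_i$ gives an
admissible function $u$ of class $C^1$ with
\[
\omega_c=[s_1,\ s_1+k_1-1]\ \cup\ [s_2+k_1,\ s_2+k_1+k_2-1].
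\]
\end{lemma}

\begin{proof}
Let $G>0$ and $H$ be the constants of $q$ in~\eqref{H}. For $0<m<q^*$ define
$\alpha$ by $b(m)=H+G\alpha$. Since $H+Gm<b(m)<b(q^*)=H+Gq^*$, we have
$m<\alpha<q^*$. Let $\sigma(c)$ and $\bar\sigma(c)$ be the values of $|q'|$ and
$|\ub_m'|$ at level $c$. Then
\begin{equation}\label{compare}
a(c)\bigl(\sigma(c)^2-\bar\sigma(c)^2\bigr)=G(\alpha-c).
\end{equation}
Thus the skeleton is faster than the ring above level $\alpha$, slower below it,
and equally fast at it. Let $s_1<s_2$ be the points where $\ub_m=\alpha$, and
insert the ring there with matching value and derivative.

For $\min q<c<q^*$ let $p(c)$ be the length of a component of $\{q<c\}$. As
$m\uparrow q^*$ we have $s_2-s_1\to0$ and $p(\alpha)\to1$. We take $m$ so close
to $q^*$ that $s_2-s_1<p(\alpha)$.

Apart from its two outer arcs, $u$ is the periodic function $q$ with one
excursion below $\alpha$ replaced by the shorter excursion $\ub_m|_{[s_1,s_2]}$.
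By~\eqref{compare}, every component of $\{u<c\}$ has length at most $p(c)$, and
consecutive components are at least $1-p(c)$ apart. Indeed, for $c\ge\alpha$ the
separating intervals are those of $q$, and the first, middle, and last components
can only have become shorter. For $c<\alpha$ only the middle component changes.
The skeleton needs longer than the ring to pass from $\alpha$ to $c$, so this
component shrinks or disappears, and the adjacent separating intervals grow.

A window $J$ either meets at most one component of $\{u<c\}$, or contains a whole
separating interval. In both cases
\begin{equation}\label{level}
|\{u<c\}\cap J|\le p(c).
\end{equation}
Since $u\ge\min q$, integration over $c$ gives $\int_Ju\ge\int_0^1q=0$.

Windows inside a stack of rings have integral zero, and windows inside a piece of
the skeleton have positive integral. Any other window $J$ contains a piece of the
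skeleton that ends at level $\alpha$. If $\int_Ju=0$, then equality holds
in~\eqref{level} for all $c$. Differentiating at levels $c$ attained on that
piece gives $j+j'\sigma(c)/\bar\sigma(c)=2$, with integers $j\ge0$ and $j'\ge1$.
This is impossible for $c$ near $\alpha$, where $\sigma/\bar\sigma$ is close to
$1$ but different from $1$.
\end{proof}

\begin{theorem}\label{th:two}
Let $a\equiv1$ and $b(u)=W(u)+\gamma u$, where $W\in C^2$ has bounded first and
second derivatives, $0\le W\le1$, and $W''(0)<-8\pi^2$. For every sufficiently
large $\gamma$ there is an open interval $I\subset(0,1)$ with the following
property. For all $\ell\in I$ and all integers $k_1,k_2\ge1$, the problem with
$T=k_1+k_2+\ell$ has a minimizer whose contact set lies in $(0,T-1)$ and has
exactly two components, of lengths $k_1-1$ and $k_2-1$.
\end{theorem}

\begin{proof}
Take $\gamma$ so large that
\begin{equation}\label{gamma}
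\gamma_0:=\gamma-\sup|W'|>16\qquad\text{and}\qquad
\pi^2\gamma_0>8\sup|W''| .
\end{equation}
Let $q$ minimize $F(\cdot\,;[0,1])$ among $1$-periodic functions with
non-negative mean, and let $R$ be the minimum; it is attained by the direct
method. Since $b'>0$, the mean of $q$ is zero, and so $q$ is a ring. Testing with
small multiples of $\cos2\pi x$ gives $R<W(0)\le1$. Hence $q$ is wavy and
$\int_0^1{q'}^2<1$, which implies $\max q<1$. If $q$ had period $1/j$ with
$j\ge2$, then $q(\cdot/j)$ would have lower energy. So Lemma~\ref{lem:insert}
applies to $q$.

The hypothesis of Lemma~\ref{lem:lower} also holds. Indeed, let
$v(0),v(1)\ge1$ and $\int_0^1v\ge0$. Either $v\le1/2$ somewhere, and then
$\int{v'}^2\ge1$, or $\gamma\int v\ge\gamma/2$. In both cases $F(v)\ge1>R$.

Since $\ub_m''\ge\gamma_0/2$, we have $\ell(m)\le4/\sqrt{\gamma_0}<1$ for
$0<m<1$. By~\eqref{gamma}, $2\pi^2/\ell(m)^2>\sup|W''|$, so $F$ is strictly
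convex on $1+H_0^1(0,\ell(m))$. Hence $\ub_m$ is its unique minimizer. In
particular $m\mapsto\ell(m)$ is injective, and it maps the open interval of
values of $m$ given by Lemma~\ref{lem:insert} onto an open interval $I$.
Truncation at level $1$ shows that $\ub_m$ also minimizes $F$ among functions
with end values at least $1$.

Let $k=k_1+k_2$ and $T=k+\ell(m)$. Applying Lemma~\ref{lem:lower} $k$ times, we
find that every competitor has energy at least $kR+F(\ub_m)$. The function given
by Lemma~\ref{lem:insert} has exactly this energy.
\end{proof}

\medskip\noindent
\textbf{Example 2: the constant $8\pi^2$ is optimal.}
Let $a\equiv1$ and $b(u)=\cos^2(\beta u)+\gamma u$. If $0<\beta<2\pi$ and
$\gamma\ge\beta$, then $\omega$ is connected for every stationary point and every
$T$, by Theorem~\ref{th:interval}. If $\beta>2\pi$ and $\gamma$ is large, then
Theorem~\ref{th:two} gives global minimizers for which it is not. The values
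$\beta=7$ and $\gamma=107$ satisfy~\eqref{gamma}.

\section{Every pattern occurs}\label{sec:converse}

By Theorem~\ref{th:window}, more than two components require different rings of
equal energy. We obtain these from a potential that is homogeneous up to a linear
term.

\begin{theorem}\label{th:converse}
Let $0<s_1<\dots<s_n<\ell<1$. There is a function $b$, with $b'$ positive and
Lipschitz continuous, such that the following holds for $a\equiv1$ and all
integers $k_1,\dots,k_n\ge1$. If $T$ and $y_i$ are defined by~\eqref{si}, then
there is a minimizer with
\[
\omega_c=\bigcup_{i=1}^n\,[y_i,\ y_i+k_i-1]\subset(0,T-1).
\]
\end{theorem}

Here $\delta_i=s_{i+1}-s_i$, so all positive $\delta_i$ with $\sum\delta_i<1$ are
realized. We write $t_\pm=\max\{\pm t,0\}$, and we let $\kappa$ be the best
constant in the inequality
\begin{equation}\label{kappa}
\int_0^1{v'}^2\ \ge\ \kappa\int_0^1v_-^2
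\qquad\text{for $1$-periodic $v$ with }\int_0^1v\ge0 .
\end{equation}

\begin{lemma}\label{lem:extremal}
Equality in~\eqref{kappa} holds for a $1$-periodic function $q\in C^2$ with mean
zero and $\max q=q(0)=1$. Moreover,
\begin{enumerate}
\item there is $c_0>0$ such that $q(x)=1-c_0x^2/2$ whenever the right-hand side
is positive;
\item every non-trivial linear combination of $q$ and $q'$ has exactly two zeros
per period;
\item for functions $v$ that are constant on $[\ell,1]$,
inequality~\eqref{kappa} holds with a constant $\kappa'>\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting a positive mean increases $v_-$. So $\kappa\ge4\pi^2$, and by
compactness there is a non-zero extremal $q$. Every such extremal has mean zero,
has minimal period $1$ by the stretching argument used above, and solves
\[
q''=\kappa q_--c_0,\qquad c_0=\kappa\int_0^1q_->0 .
\]
After scaling and translation this gives part~1. The first integral is
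${q'}^2+\kappa q_-^2+2c_0q=2c_0$, and therefore
\[
{q'}^2-qq''=c_0(2-q)>0 .
\]
So the vector $(q,q')$ turns strictly monotonically about the origin. It makes
one full turn per period, since $q'$ has two zeros per period. This is part~2.
The best constant in part~3 is also attained. It differs from $\kappa$ because a
non-constant solution of the equation above is not constant on any interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Put $h=1/2$ and
\[
b(u)=\ep u-\kappa u_-^2+\Lambda(u-h)_+^2 .
\]
We choose first $\ep\in(0,1)$ small and then $\Lambda$ large, depending only on
$s_1$, $s_n$, and $\ell$.

\emph{Step 1: the skeleton.} Let $F_+$ be the convex functional obtained by
omitting the term $-\kappa u_-^2$. Let $\ub$ minimize $F_+$ on $[0,\ell]$ with
end values $1$. By truncation it also minimizes $F_+$ among functions with end
values at least $1$. It is symmetric and solves
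\[
\ub''=\ep/2+\Lambda(\ub-h)_+>0 .
\]
Let $t$ be the first point where $\ub=h$, or $t=\ell/2$ if there is none. On
$[0,t]$ the function $y=\ub-h+\ep/(2\Lambda)$ is decreasing and solves
$y''=\Lambda y$. Hence $y(0)\ge\frac{\ep}{2\Lambda}\cosh(t\sqrt\Lambda)$, so that
$t\to0$ as $\Lambda\to\infty$. On $[t,\ell-t]$ we have
$\ub=h-\frac\ep4(x-t)(\ell-t-x)$. For large $\Lambda$ it follows that
\begin{equation}\label{skel}
\ub\ge1/4,\qquad \ub(s_i)\le h-c\,\ep,\qquad|\ub'(s_i)|\le\ep ,
\end{equation}
where $c>0$ depends only on $s_1$, $s_n$, and $\ell$.

\emph{Step 2: the rings.} For $s\in[0,\ell]$ set
\[
A(s)=\tfrac12\Bigl(\ub(s)+\sqrt{\ub(s)^2+2\ub'(s)^2/c_0}\,\Bigr),\qquad
q_s(x)=A(s)\,q\Bigl(x-s-\frac{\ub'(s)}{c_0A(s)}\Bigr).
\]
By part~1 of Lemma~\ref{lem:extremal},
\begin{equation}\label{osc}
q_s(s)=\ub(s),\qquad q_s'(s)=\ub'(s),\qquad q_s''(s)=-c_0A(s)<0 .
\end{equation}
By~\eqref{skel}, $A(s_i)\le h-c\ep+O(\ep^2)<h$, and so $q_{s_i}$ has energy zero.
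Let $u$ be obtained from $\ub$ by inserting $k_i$ periods of $q_{s_i}$ at each
$s_i$. Then $F(u)=F(\ub)$.

\emph{Step 3: the contact set of $u$.} The height of the ring that osculates the
skeleton at $s$ is
\[
Z(s,x)=\int_0^s\ub+\int_s^xq_s ,
\]
which is $1$-periodic in $x$. We have $\partial_sZ(s,x)=\int_s^xj$, where
$j=\partial_sq_s$ is a linear combination of $q_s$ and $q_s'$.
Differentiating~\eqref{osc} gives $j(s)=0$ and $j'(s)=\ub''(s)-q_s''(s)>0$. The
function $j$ has mean zero and exactly one zero in $(s,s+1)$. Hence
$\partial_sZ(s,x)>0$ unless $x-s\in\Z$, and $Z$ is strictly increasing in $s$.

Let $S:[0,T]\to[0,\ell]$ be the continuous map that equals $s_i$ on
$[y_i,y_i+k_i]$ and has slope one elsewhere. Then $\int_0^xu=Z(S(x),x)$, so that
\[
d_u(x)=Z(S(x+1),x)-Z(S(x),x)\ge0 .
\]
Equality holds exactly when $S(x+1)=S(x)$. Thus $u$ is admissible and has the
required contact set.

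\emph{Step 4: reduction to length $1+\ell$.} For a function $v$ put
\[
\hat v=\min\{v,h\},\qquad \sigma=\int(v-h)_+,\qquad
E(v)=\int\bigl[\,((v-h)_+')^2+\Lambda(v-h)_+^2\,\bigr],
\]
so that
\begin{equation}\label{split}
F(v)=E(v)+\int\bigl[\,\hat v'^2-\kappa\hat v_-^2\,\bigr]+\ep\int v .
\end{equation}
The minimum of $E$ on $[0,L]$ with end values at least $1$ is
$e(L)=\frac12\sqrt\Lambda\tanh(L\sqrt\Lambda/2)$. It is attained by a function
with values in $[h,1]$, and therefore $F(\ub)\le e(\ell)+\ep$.

Let $v$ be admissible on $[0,L]$, $1\le L\le2$, with end values at least $1$. The
constraint on the first and last windows gives $\int v_-\le1+2\sigma$. Also
$\sup v_-\le\sqrt2\,\|\hat v'\|_2$. Hence
$\kappa\int v_-^2\le\|\hat v'\|_2^2+C(1+\sigma^2)$, with an absolute constant
$C$. Since $\sigma^2\le2E(v)/\Lambda$, we obtain for large $\Lambda$
\begin{equation}\label{coercive}
F(v)\ge\tfrac12E(v)-C .
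\end{equation}
For $L=1$ and large $\Lambda$ the right-hand side is positive. Together
with~\eqref{kappa} this shows that Lemma~\ref{lem:lower} applies with $R=0$. It
therefore suffices to prove $F(v)\ge F(\ub)$ for admissible $v$ on $[0,1+\ell]$
with end values at least $1$.

\emph{Step 5: the last window.} Suppose that such a $v$ has $F(v)<F(\ub)$.
By~\eqref{coercive}, $E(v)=O(\sqrt\Lambda)$, and so $\sigma=O(\Lambda^{-1/4})$.
Apply Lemma~\ref{lem:lower} once more. It deletes a window $[x,x+1]$, which
contains $[\ell,1]$, and leaves a function $\tilde v$ on $[0,\ell]$ with
$F(\tilde v)<F(\ub)$. We have
\[
\int_0^\ell\tilde v=d_v(0)+d_v(\ell)-d_v(x)-\int_\ell^1v\ \ge\ -\int_\ell^1v
\ \ge\ -h-\sigma .
\]
Let $p$ be the $1$-periodic function that equals $\min\{\tilde v,h\}$ on
$[0,\ell]$ and $h$ on $[\ell,1]$. The first of these two inequalities gives
$\int_0^1p\ge-\sigma$. Part~3 of Lemma~\ref{lem:extremal}, applied to $p+\sigma$,
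yields
\[
\|p_-\|_2\le\|p'\|_2/\sqrt{\kappa'}+\sigma .
\]
On the other hand, \eqref{split} and $F(\tilde v)<e(\ell)+\ep$ give
$\|p'\|_2^2-\kappa\|p_-\|_2^2\le2\ep$. Since $\kappa'>\kappa$, it follows that
$\|p'\|_2^2\le C(\ell)(\ep+\sigma^2)<h^2$. Therefore $p>0$, and so $\tilde v>0$.
But then $F(\tilde v)=F_+(\tilde v)\ge F_+(\ub)=F(\ub)$, a contradiction.
\end{proof}

\section{The rod coefficients}

Theorems~\ref{th:structure} and~\ref{th:window} apply to the
coefficients~\eqref{rod} for all parameter values. Both regimes of
Example~2 also have a counterpart within this family. Note that
\[
b'(u)=(1+u^2)^{-3/2}\Bigl(\mu-\frac{3\rho u}{1+u^2}\Bigr),
\]
so that $b$ is non-decreasing exactly when $\mu\ge3\rho/2$.

\begin{theorem}\label{th:rod}
Let $a$ and $b$ be given by~\eqref{rod}.
\begin{enumerate}
\item Let $\rho+2|\mu|\le1/100$, and let $T$ be arbitrary. Then $\omega_c$ is
connected for every minimizer and has at most two components for every local
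minimizer. If $\mu\ge3\rho/2$, then it is connected for every stationary point.
\item Let $\mu=5/2$, and let $\rho>2/3$ be sufficiently close to $2/3$. Then for
some $T$ there is a local minimizer whose contact set consists of two points of
$(0,T-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the variable $w=2\pi\Phi(u)=\int_0^u(1+t^2)^{-5/4}\,dt$.

\emph{Part 1.} Let $u$ be stationary, and let $u(x)<1$ and $u'(x)\ne0$. Moving
from $x$ in the direction in which $u$ decreases, we reach a first critical point
$\xi$. Since $(a(u){u'}^2)'=(b'(u)-g)u'$ and $g\ge0$, we have at $x$
\[
a(u){u'}^2\le b(u(x))-b(u(\xi))\le\rho+2|\mu|\le1/100 .
\]
Thus $|w'|\le\pi/5$ wherever $u<1$. The level $u=1$ corresponds to
$w\ge2^{-1/4}\pi/4>\pi/5$. So $u$ has no zero in the first or last window, and
$\omega_c=\omega$. On a loop, viewed as a circle, every point is within distance
$1/2$ of a zero of $u$. There $|w|\le\pi/10<\frac13-\frac5{324}$, and hence
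$|u|\le1/3$. The bound on $w'$ then shows that $P:=u'/2\pi$ satisfies
$|P|\le1/8$ on every loop.

By Theorem~\ref{th:interval} it remains to check that
\[
Y(u,P)=(1+u^2)^{-5/2}P^2+b(u)-\tfrac12P^2+\tfrac14u^2
\]
is convex on this rectangle. This corresponds to $\nu=1/(8\pi^2)$ and
$\lambda^2=2\pi^2$. Using $b''\ge-3\rho-|\mu|$, we find
\[
Y_{PP}>\tfrac12,\qquad |Y_{uP}|\le\tfrac5{12},\qquad
Y_{uu}\ge\tfrac12-\tfrac5{64}-\tfrac3{100}>0.39 ,
\]
so the Hessian is positive definite.

\emph{Part 2.} We first construct a ring. Take $\rho=2/3$. After translation, a
$1$-periodic function with mean zero has the form $v=A\cos2\pi x+z$, where $z$
contains only harmonics of order at least two. The form
$Q(z)=\int_0^1({z'}^2/4\pi^2-z^2)$ is equivalent to $\|z\|_{H^1}^2$, and
$Q(z)\ge6z_2^2$, where $z_2=\int_0^1z\cos4\pi x$. For small $v$, Taylor expansion
gives
\begin{align*}
F(v;[0,1])-b(0)
&=\int_0^1\Bigl[\bigl(1-\tfrac52v^2\bigr)\frac{{v'}^2}{4\pi^2}
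 -v^2-\tfrac54v^3+\tfrac54v^4\Bigr]+O(\|v\|_{H^1}^5)\\
&=Q(z)-\tfrac{15}8A^2z_2+\tfrac5{32}A^4+o\bigl(A^4+Q(z)\bigr).
\end{align*}
Since $(15/8)^2<4\cdot6\cdot5/32$, this is at least a positive multiple of
$A^4+Q(z)$ on a small closed ball in $H^1$.

For $\rho>2/3$ let $q$ minimize the energy on this ball, and let $R$ be the
minimum. Then $q\to0$ as $\rho\downarrow2/3$, so $q$ is an interior point and
hence a ring. It is wavy, because the second variation at zero is now negative in
the direction $\cos2\pi x$. It has minimal period $1$, because stretching lowers
both the energy and the norm. The derivative of the energy at $q$ in the
direction of the constant function $1$ is $G>0$. Therefore $q$ is also an
$H^1$-local minimizer among periodic functions with non-negative mean.

Next consider the skeleton. Write $b(u)=\beta(w)$, so that
$F=\int[\,{w'}^2/4\pi^2+\beta(w)\,]$. For $\rho=2/3$ and $0\le u\le1$,
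\[
0<-\beta''=2+\tfrac54u-\frac{5u^2}{1+u^2}\le2+\tfrac5{32},
\qquad \Delta:=b(1)-b(0)>\tfrac43 .
\]
Let $w_1<\pi/4$ correspond to $u=1$. Concavity gives
$\beta(w)-\beta(0)\ge\Delta w/w_1$ on $[0,w_1]$, and so
\[
\ell(0)\le\frac1\pi\int_0^{w_1}\Bigl(\frac{w_1}{\Delta w}\Bigr)^{1/2}dw
<\frac1{2\sqrt\Delta} .
\]
Hence $1/(2\ell(0)^2)>8/3>-\beta''$. By Poincar\'e's inequality, $F$ is convex in
$w$ on the functions with the given end values that are uniformly close to
$\ub_0$. The inequalities are strict, so the same holds for $\ub_m$ when $m$ and
$\rho-2/3$ are small. Thus $\ub_m$ minimizes $F$ among uniformly close functions
with the same end values.

Let $u$ be given by Lemma~\ref{lem:insert} with $k_1=k_2=1$. Its contact set is
$\{s_1,s_2+1\}$. If a competitor $v$ is close to $u$ in $H^1$, then $d_v$ has
local minima near these two points. The corresponding windows are disjoint. On
each of them $v$ has equal end values and non-negative mean, and is $H^1$-close
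to a translate of $q$. Deleting both leaves a function that is uniformly close to
$\ub_m$. Hence $F(v)\ge2R+F(\ub_m)=F(u)$.
\end{proof}

\end{document}
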